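\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Crossing and collision energies of vortices in layered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from above and below the energy needed for vortices to meet in the Lawrence-Doniach model, in the lowest Landau level and with no vortex held fixed. For two pancakes colliding in a weakly coupled layer we halve the energy found by Wilkin and Moore. We then show that flux lines need not cross in this way, since they can also be cut between two layers. The least crossing energy lies between two constant multiples of the continuum one at every layer spacing $d$, whereas the collision energy grows in proportion to $d$. For Bi-2212 the crossing energy is at most a fifth of the earlier estimate.
\end{abstract}
\maketitle

Measurements of transport along the $c$-axis of high-$T_c$ superconductors \cite{Hellerqvist,Safar} are often interpreted in terms of the cutting of flux lines \cite{Cates,MW}. The predictions depend exponentially on the energy of a cut. Near $H_{c2}$ this energy can be studied in the lowest Landau level (LLL), where it is a length times $\varepsilon=\alpha_H^2\Phi_0/\beta B$. Here $\alpha_H$ and $\beta$ are the quadratic and quartic Ginzburg-Landau coefficients. The available lengths are the layer spacing $d$ and the $c$-axis coherence length $\xi_c$, and we put $\eta=d/\xi_c$.

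In the continuum, Dodgson and Moore \cite{DM} found $2.31\,\varepsilon\xi_c$ for two lines crossing in a rigid lattice, and about $2.03\,\varepsilon\xi_c$ for three. (The value $1.46\,\varepsilon\xi_c$ of Ref.~\cite{MW} refers to a periodic cell of two vortices and does not bound the energy of an isolated defect.) Wilkin and Moore \cite{WM} took the analogue of crossing in a layered material to be the collision of two pancakes in one layer. They obtained $0.787\,\varepsilon d$ at large $\eta$, some eight times the continuum value for Bi-2212. The potentials given in Ref.~\cite{DM}, for three vortices meeting or for two with their nearest neighbours relaxed, reduce this coefficient to $0.54$. All of these lattice results are upper bounds, and we know of no lower bound.

In this paper we lower the best coefficients, $2.03$ and $0.54$, to $1.93$ and $0.388$. Our main result is that a crossing {\em between} layers costs only of order $\varepsilon\xi_c$, however large $\eta$ is, and that no cheaper order is possible. The mechanism is a balance of shear and Josephson energies, which is familiar from estimates of the decoupling temperature \cite{GK,Daemen}. A plastic barrier independent of $d$ has also been proposed on dimensional grounds in London theory \cite{Vinokur}. Our upper bounds are self-contained. The lower bounds use two recent results on the Abrikosov lattice, which are stated where they are needed.

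We first set out the model. The order parameter is measured in units of $(|\alpha_H|/\beta)^{1/2}$, position in a layer is $w=(\pi B/\Phi_0)^{1/2}(x+iy)$, and unlabelled integrals and norms use $d^2w/\pi$. An LLL field is an entire function times $e^{-|w|^2/2}$, and the states $|m\rangle=w^me^{-|w|^2/2}/\sqrt{m!}$ are orthonormal. Magnetic translations and Fourier transforms are defined by
\[
T_k\psi(w)=e^{i\,{\rm Im}\,\bar kw}\psi(w-k),\qquad \hat g(k)=\int g\,e^{\bar kw-k\bar w}.
\]
The transform of $\bar\psi\psi'$ is then $e^{-|k|^2/2}\langle\psi|T_k|\psi'\rangle$. The Abrikosov state $\Psi$ has simple zeros on a triangular lattice $\Lambda$, whose shortest vectors have $|k|^2=x_1=2\pi/\sqrt3$. With a zero at the origin,
\begin{equation}\label{lat}
|\Psi\rangle\langle\Psi|=\frac1{\beta_A}\sum_{k\in\Lambda}\varsigma_kT_k,\qquad
\beta_A=\sum_{k\in\Lambda}e^{-|k|^2}=1.159595,
\end{equation}
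where $\varsigma_k=1$ on $2\Lambda$ and $-1$ otherwise, and $T_k\Psi=\varsigma_k\Psi$ for $k\in\Lambda$.

We allow every stack of LLL fields $\psi_n$ with $\sum_n\|\psi_n-\Psi\|^2<\infty$. Its free energy above that of the lattice is $\varepsilon d\,{\cal E}$, where \cite{WM}
\begin{align}
{\cal E}&=\sum_n\left[E(\psi_n)+\eta^{-2}\|\psi_{n+1}-\psi_n\|^2\right],\label{LD}\\
E(\psi)&=\int\left[(|\Psi|^2-1)|\psi-\Psi|^2+\tfrac12(|\psi|^2-|\Psi|^2)^2\right].\label{E}
\end{align}
The term linear in $\psi-\Psi$ has been removed using the Ginzburg-Landau equation for $\Psi$.

The coupling in Eq.~(\ref{LD}) is exactly the gradient energy of the interpolated field $(1-t)\psi_n+t\psi_{n+1}$, $0\le t\le1$. We take the zeros of this field to be the flux lines. Between layers they follow the curves on which the phase difference is $\pi$, which are the cores of the usual Josephson strings \cite{Blatter}. A {\em crossing} is a multiple zero for some $n$ and $t$. A {\em collision} is the special case $t=0$. We write the infimum of the energy in the two cases as $\varepsilon\xi_cu_\times$ and $\varepsilon\xi_cu_{\rm coll}$, so that each $u$ is an infimum of $\eta{\cal E}$ and $u_\times\le u_{\rm coll}$. The quantity estimated in Ref.~\cite{WM} is $u_{\rm coll}$.

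We begin with collisions. Rather than move chosen vortices, we alter the first few coefficients of $\Psi$ in the basis $|m\rangle$, which moves all of them. Take the origin midway between two neighbours on the real axis. Then $\Psi=A\sigma_1(w)e^{-|w|^2/2}$, where $\sigma_1^2=(\wp-\wp_0)\sigma^2$ in terms of the Weierstrass functions of $\Lambda$, and $\wp_0=1.625964$ is the value of $\wp$ at the real half period. With $X=\wp_0w^2$,
\[
\sigma_1=1-\frac X2-\frac{X^2}8+\frac{X^3}{240}-\frac{13X^4}{13440}+\frac{X^5}{26880}+4.453\times10^{-6}X^6+\cdots.
\]
The signs in Eq.~(\ref{lat}) become $\varsigma'_k=-1$ on $\sqrt{x_1}+2\Lambda$ and $+1$ otherwise, so that $A^2=\beta_A^{-1}\sum\varsigma'_ke^{-|k|^2/2}=1.15470$.

Let $\phi=Ap(w)e^{-|w|^2/2}$, where $p$ is a real even polynomial with $p(0)=-1$. Then $\Psi+\phi$ has a double zero at the origin. Equation (\ref{E}) gives $E(\Psi+s\phi)=v_2s^2-v_3s^3+v_4s^4$, with
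\[
v_2=2\int|\Psi\phi|^2-\|\phi\|^2+A^4(\sigma_1^2,p^2),\quad
v_3=-2A^4(\sigma_1p,p^2),\quad v_4=\tfrac12A^4(p^2,p^2).
\]
Here $(g,g')=\sum_LL!\,2^{-L-1}g_Lg'_L$ is a finite sum over Taylor coefficients. The remaining integral is $\beta_A^{-1}\sum\varsigma'_ke^{-|k|^2/2}\langle\phi|T_k|\phi\rangle$, in which, for $m\ge n$,
\[
\langle m|T_k|n\rangle=\sqrt{n!/m!}\;\bar k^{m-n}L_n^{(m-n)}(|k|^2)\,e^{-|k|^2/2}.
\]
We use two polynomials, $p_1=-1$ and $p_2=-1-w^2/3+w^4/12+w^6/120$, for which
\[
\begin{array}{c|ccccc|ccc}
&(\sigma_1^2,p^2)&(\sigma_1p,p^2)&(p^2,p^2)&\int|\Psi\phi|^2&\|\phi\|^2&v_2&v_3&v_4\\ \hline
p_1&1/2&-1/2&1/2&1.00441&1.15470&1.5208&1.3333&0.3333\\
p_2&0.02077&-0.46678&0.64662&1.41756&1.66149&1.2013&1.2448&0.4311
\end{array}
\]
The lattice sum converges very quickly. For $p_2$ the origin and the first two shells contribute $1.43889$, $-0.01533$ and $0.00001$ times $A^2/\beta_A$.

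Now put $\psi_n=\Psi+[(1-y)/(1+y)]^{|n|}\phi$ with $0<y\le1$. Summing the geometric series gives
\[
{\cal E}=\frac ay+y\left[b(y)+\frac{2\|\phi\|^2}{\eta^2}\right],
\]
where
\[
a=\frac{v_2}2-\frac{v_3}3+\frac{v_4}4,\qquad
b(y)=\frac{v_2}2-\frac{8v_3}{3(3+y^2)}+\frac{v_4(5+y^2)}{4(1+y^2)}.
\]
Both polynomials have $4v_3\ge9v_4$, which implies $b(y)\le b(1)$. The pairs $(a,b(1))$ are $(0.3993,0.1215)$ and $(0.2935,0.0941)$. Replacing $b(y)$ by $b(1)$ and optimising $y$, we obtain
\begin{equation}\label{coll}
u_{\rm coll}\le\begin{cases}(3.69+0.195\,\eta^2)^{1/2},&\eta\le2.8,\\
(3.91+0.111\,\eta^2)^{1/2},&\eta\le4,\\
0.388\,\eta+3.33/\eta,&\text{all }\eta.\end{cases}
\end{equation}
In both cases $E(\Psi+s\phi)$ increases on $0\le s\le1$, so the collision is reached from the lattice without passing over a higher energy.

We turn to crossings between layers. The idea is to rotate the phases of two adjacent layers in opposite senses, over a region large enough that the pancakes hardly move. A slowly varying phase $\theta$ is known to cost a shear energy proportional to $(\nabla^2\theta)^2$ in the LLL \cite{Moore}. We need a form of this statement which is an exact inequality for phases of order $\pi$.

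For a real, rapidly decreasing sequence $\theta_m$, let $U|m\rangle=e^{i\theta_m}|m\rangle$ and $\psi=UT_{r_0}\Psi$, the reference lattice now being $T_{r_0}\Psi$. We denote the average over the lattice position $r_0$ by $[\cdots]_{\rm av}$. There is always a position at which the total energy does not exceed its average.

Since $U$ is unitary, only the quartic term of the free energy changes. As in Haldane's treatment of pair interactions \cite{Haldane}, let $|L,j\rangle$ be the two-particle state of total angular momentum $L$ and relative angular momentum $j$. Then
\[
\int|\psi|^4=\tfrac12\sum_L|\langle L,0|\psi\otimes\psi\rangle|^2,\qquad
|L,0\rangle=\sum_m\left[2^{-L}\tbinom Lm\right]^{1/2}|m\rangle\otimes|L-m\rangle.
\]
By Eq.~(\ref{lat}), averaging $|\Psi\rangle\langle\Psi|\otimes|\Psi\rangle\langle\Psi|$ over translations leaves $\beta_A^{-2}\sum_kT_k\otimes T_{-k}$. This operator acts on the relative coordinate only. At fixed $L$ it is therefore diagonal in $j$, with elements $b_j/\beta_A^2$, where
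\[
b_j=\sum_{k\in\Lambda}L_j(2|k|^2)e^{-|k|^2},\qquad b_0=\beta_A,\qquad b_2=3.06569.
\]
Being an average of projectors onto symmetric states, it has $b_j\ge0$, and $b_j=0$ for odd $j$. As $U\otimes U$ conserves $L$,
\begin{equation}\label{av}
[E]_{\rm av}=\frac1{4\beta_A^2}\sum_{L,j}(b_j-b_0)Q_{Lj},\qquad
Q_{Lj}=|\langle L,j|U^\dagger\otimes U^\dagger|L,0\rangle|^2.
\end{equation}

We claim that $b_j-b_0\le\frac12j(b_2-b_0)$ for every $j$. The generating function of the Laguerre polynomials gives
\[
\sum_jb_jy^j/j!=e^y\sum_{k\in\Lambda}e^{-|k|^2}J_0(\sqrt{8y}\,|k|)\le\beta_Ae^y.
\]
Setting $y=j$ and retaining the terms $0$, $2$ and $j$ shows that $b_4<3.6$ and $b_6<6.4$. Retaining the term $j$ alone gives $b_j<2.94\sqrt j$ for $j\ge8$. All of these lie below $1.159+0.953j$, which proves the claim.

It remains to find $\sum_jjQ_{Lj}$. This is the squared norm of $U^\dagger\otimes U^\dagger|L,0\rangle$ after applying the relative lowering operator $(\partial_1-\partial_2)/\sqrt2$. Reading off the coefficient of $|m\rangle\otimes|m'\rangle$, and writing $\omega_m=\theta_{m+1}-\theta_m$, we have
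\[
\sum_{L,j}jQ_{Lj}=\sum_{m,m'}k_{mm'}|e^{i\omega_m}-e^{i\omega_{m'}}|^2,\qquad
k_{mm'}=\frac{(m+m'+1)!}{m!\,m'!\,2^{m+m'+2}}.
\]
Hence
\begin{equation}\label{shear}
[E]_{\rm av}\le\kappa K,\qquad K=\tfrac12\sum_{m,m'}k_{mm'}(\omega_m-\omega_{m'})^2,\qquad
\kappa=\frac{b_2-b_0}{4\beta_A^2}=0.35438.
\end{equation}
Summing the binomial series shows that the bilinear form belonging to $K$, evaluated on $\omega_m=s^m$ and $\omega'_m=s'^m$, is
\begin{equation}\label{gen}
(1-ss')^{-2}-(2-s-s')^{-2}.
\end{equation}
The average of the interlayer term is $\beta_A^{-1}\sum_m|e^{i\theta_m}-e^{i\theta'_m}|^2$ for layers with phases $\theta_m$ and $\theta'_m$.

If the phases of layers $0$ and $1$ differ by $\pi$ for both $m=0$ and $m=1$, the field midway between them has no $|0\rangle$ or $|1\rangle$ component. There is then a crossing at the origin for every $r_0$. The simplest choice is $\theta_m=\mp\pi h_m/2$ in these two layers and zero in the others, with $h_0=1$ and $h_m=\lambda^{m-1}$ for $m\ge1$.

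This crossing does reconnect the lines. If all phases are multiplied by $\tau\simeq1$, the zeros near the origin satisfy, for almost every $r_0$ and to leading order,
\[
w^2\propto\cos(\pi\tau/2)+i(2t-1)\sin(\pi\tau/2).
\]
The two lines thus exchange partners as $\tau$ passes through $1$, just as in the continuum.

Equations (\ref{shear}) and (\ref{gen}) give
\begin{equation}\label{twist}
u_\times\le\frac{\pi^2}2\kappa K_h\,\eta+\frac{J}{\beta_A\eta},
\end{equation}
where
\[
K_h=\frac1{\lambda^2}\left[\frac1{(1+\lambda)^2}-\frac14+(1-\lambda)^2\left(\frac2{(2-\lambda)^2}-\frac54\right)\right],
\qquad J=\sum_m{\cal J}(h_m),
\]
and ${\cal J}(h)=6-2\cos\pi h-4\cos(\pi h/2)$. Expanding ${\cal J}$ in powers of $h$ turns $J$ into geometric series, and we find $J=36.87$ for $\lambda=0.8$ and $J=64.48$ for $\lambda=0.9$. These two values give
\begin{equation}\label{two}
u_\times\le0.1755\,\eta+31.8/\eta,\qquad u_\times\le0.0671\,\eta+55.7/\eta.
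\end{equation}
For $\lambda\ge0.95$ one has $K_h\le0.33(1-\lambda)$. Since ${\cal J}$ is increasing on $[0,1]$ and $\int_0^1{\cal J}\,dh/h<5.524$, one also has $J\le16+5.524/(1-\lambda)$. The choice $\lambda=1-2.5/\eta$ then gives $u_\times<3.7$ for all $\eta\ge55$. We use Eq.~(\ref{coll}) up to $\eta=11.6$, the first of Eqs.~(\ref{two}) up to $15$ and the second up to $55$, and conclude that
\begin{equation}\label{unif}
u_\times\le4.8\quad\text{for every }\eta.
\end{equation}

At large $\eta$ it pays to twist many layers. Write $\theta_m=\int_0^\infty\tilde\theta(x)L_m(x)e^{-x/2}dx$, which is an orthogonal transformation. Then
\[
K=\int_0^\infty x(1-e^{-x})\,\tilde\theta^2dx\le\int_0^\infty x^2\tilde\theta^2dx,
\]
as is checked on geometric sequences using Eq.~(\ref{gen}). In layer $n$ take $\tilde\theta=\ell e^{x/2}g_n(\ell x)$ with $\ell=\eta\sqrt{\kappa\beta_A}$. The $g_n$ are smooth and compactly supported in $(0,\infty)$, and only finitely many are non-zero. With $g=g_1-g_0$, the crossing conditions are $\int g\,dy=\pi$ and $\int yg\,dy=0$, and
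\[
\limsup_{\eta\to\infty}u_\times\le\sqrt{\kappa/\beta_A}\int_0^\infty dy\sum_n\left[y^2g_n^2+(g_{n+1}-g_n)^2\right].
\]
At given $g(y)$, a Fourier transform in $n$ shows that the least value of the sum is $g^2/\Gamma$, where $\Gamma=1-y/\sqrt{y^2+4}$. Since $\int_0^\infty\Gamma\,dy=2$, the infimum under the first condition is $\pi^2/2$. The second condition does not raise it, because it can be met by a correction of height $O(Y^{-2})$ on $Y<y<2Y$, whose cost vanishes as $Y\to\infty$. Therefore
\begin{equation}\label{asym}
\limsup_{\eta\to\infty}u_\times\le\frac{\pi^2}2\sqrt{\frac\kappa{\beta_A}}<2.73.
\end{equation}

We now show that no configuration can improve the powers of $\eta$ in Eqs.~(\ref{coll}) and (\ref{unif}). In what follows $c$ and $C$ are positive absolute constants, and ${\cal M}$ is the set of fields obtained from $\Psi$ by phase changes, magnetic translations and rotations. We take two results from recent preprints.

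(A) There is a real radial Schwartz function $f$, with $f=e^{-|k|^2}$ and $\hat f=0$ on $\Lambda\setminus\{0\}$, such that $e^{-|k|^2}-f$ and $\hat f$ are both at least $c\,e^{-0.34\pi s}\,{\rm dist}(s,{\cal N})^2$. Here $s=|k|^2/x_1$, and ${\cal N}$ is a set of positive integers containing $1$. This is the certificate of Ref.~\cite{OpenAI}, in the quantitative form that Cheng \cite{Cheng} derives from the estimates given there.

(B) A bounded non-zero LLL field, whose density has Fourier support only where $|k|^2/x_1$ is an integer, is a multiple of a member of ${\cal M}$. This is due to Di Fratta and Slastikov \cite{DS2}.

Result (A) turns the energy into a sum of squares, as was shown for the torus in Refs.~\cite{DS1,Cheng}. On the plane the argument is as follows. Let $W=e^{-|k|^2}-f+\hat f$. It is non-negative, vanishes on $\Lambda\setminus\{0\}$, and has $W(0)=\beta_A$ by Poisson summation. The operator $\int(\hat f-f)\,T_k\otimes T_{-k}$ has eigenvalues $\int(\hat f-f)L_j(2|k|^2)e^{-|k|^2}$. These vanish for even $j$, since $L_j(2|k|^2)e^{-|k|^2}$ is then its own transform. The operator thus annihilates symmetric states, and we may replace $e^{-|k|^2}$ by $W$ in the quartic energy $\frac12\int e^{-|k|^2}|\langle\psi|T_k|\psi\rangle|^2$.

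Now expand in $S=|\psi\rangle\langle\psi|-|\Psi\rangle\langle\Psi|$. By Eq.~(\ref{lat}) the linear term of the quartic energy is $\beta_A^{-1}W(0)\,{\rm tr}\,S$, which cancels the change $-{\rm tr}\,S$ of the quadratic energy. With $\delta\rho=|\psi|^2-|\Psi|^2$, what remains is
\begin{equation}\label{sos}
E(\psi)\ge\tfrac12\int W(k)\,e^{|k|^2}|\widehat{\delta\rho}(k)|^2\ge0.
\end{equation}
The first relation is an equality when $\psi-\Psi$ is a finite combination of the $|m\rangle$, and the general case follows by approximation.

Choose a smooth radial cutoff $\chi(k)$ which is positive for $|k|^2\le x_1$ and zero for $|k|^2\ge\frac32x_1$. Put $\nu=(|k|^2-x_1)\chi$ and define $q(w)$ by $\hat q=\nu\,\widehat{\delta\rho}$. Then $\|q\|^2\le CE$. Since $\nu$ vanishes on the first shell, $q$ is unchanged if $\Psi$ in $\delta\rho$ is replaced by any member of ${\cal M}$. The rest of the argument has four steps.

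(i) {\em A layer of small energy is everywhere close to a lattice.} Define the misfit
\[
\mu(r)=\min_{\Psi'\in{\cal M}}\ \sup_{|w-r|\le1}|\psi-\Psi'|,
\]
and let $\Psi^r$ attain the minimum. Convolve $|\psi|^2$ with a non-negative kernel whose transform is supported in $|k|^2\le x_1/2$. By Eq.~(\ref{sos}) the result differs from a constant by at most $C\sqrt E$, so analyticity gives $\sup|\psi|\le C$ for $E\le1$. Any translates of fields with $E\to0$ therefore have a locally uniformly convergent subsequence. By Eq.~(\ref{sos}) the limit satisfies the hypothesis of (B) and has mean density $1/\beta_A$, so it lies in ${\cal M}$. Hence $\sup\mu\to0$ as $E\to0$.

(ii) {\em For small $E$ the total squared misfit is at most $CE$.} The set ${\cal M}$ is a compact four-dimensional manifold. Its tangent vectors at $\Psi'$ are $i{\sf P}\Psi'$, where ${\sf P}$ is the LLL projection of a polynomial $P$ in the real span ${\cal P}$ of $1$, ${\rm Re}\,w$, ${\rm Im}\,w$ and $|w|^2$. They are analytic and grow at most quadratically. Two members of ${\cal M}$ which differ by $\delta$ on a disc of fixed size about $r$ thus differ by at most $C\delta(1+|w-r|)^2$ at $w$.

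Put $\mu_*(r)=\sup_{r'}\mu(r')(1+|r-r'|)^{-2}$. Comparing the fits on a chain of overlapping discs gives
\begin{equation}\label{chain}
|\psi(w)-\Psi^r(w)|\le C\mu_*(r)(1+|w-r|)^5.
\end{equation}
Covering a unit disc by finitely many others, centred where $\mu$ does not exceed its local average, gives in the same way $\mu(r)^2\le C\int_{|r'-r|\le2}\mu^2$. It follows that $\|\mu_*\|\le C_0\|\mu\|$ for an absolute constant $C_0$. These norms are finite because $\psi-\Psi$ is square integrable. We claim that for small $E$
\begin{equation}\label{claim}
\mu(r)\le\frac{\mu_*(r)}{2C_0}+C\left(\int_{|w-r|\le1}q^2\right)^{1/2}.
\end{equation}
Taking norms then gives the required estimate,
\begin{equation}\label{rig}
\|\mu_*\|^2\le CE.
\end{equation}

We prove the claim by the standard blow-up method. If it fails, there is a sequence of fields with $E\to0$ which violates it at $r=0$ with $C\to\infty$. By (i), $\mu(0)\to0$. By Eq.~(\ref{chain}), along a subsequence $(\psi-\Psi^0)/\mu(0)$ converges to an LLL field $\varphi$ of polynomial growth, while $\Psi^0$ converges to a member of ${\cal M}$ which we may take to be $\Psi$. The limit of $q/\mu(0)$ is analytic and vanishes on a disc, so it is zero. Hence
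\[
\nu\,(Z+Z^*)=0,\qquad Z(k)=e^{|k|^2/2}\,\widehat{\bar\Psi\varphi}(k),\qquad Z^*(k)=\overline{Z(-k)},
\]
as distributions. For $G\in\Lambda$, the relation $T_G\Psi=\varsigma_G\Psi$ gives $Z(k+G)=\varsigma_Ge^{-i\,{\rm Im}\,\bar Gk}Z(k)$, and $Z^*$ acquires the conjugate factor. In the disc $|k|^2<x_1$ we therefore have $Z^*=-Z$ and
\begin{equation}\label{Z}
\nu(k+G)\,\sin({\rm Im}\,\bar Gk)\,Z(k)=0.
\end{equation}

A non-zero $k$ in the Brillouin zone has $|k|^2\le x_1/3$. There is a shortest $G$ such that $-G$ makes an angle between $30^\circ$ and $60^\circ$ with $k$. For this $G$, $|k+G|^2<x_1$ and $0<|{\rm Im}\,\bar Gk|<\pi$, so $Z$ vanishes near $k$. Within the zone $Z$ is thus supported at the origin, and is the transform of $iP$ for a real polynomial $P$.

Near $k=0$, Eq.~(\ref{Z}) reads $(2\,{\rm Re}\,\bar Gk+|k|^2)\,{\rm Im}(\bar Gk)\,Z=0$ for each shortest $G$. Adding the equations for $\pm G$ gives ${\rm Im}(\bar G^2k^2)Z=0$. Hence $k^2Z=\bar k^2Z=0$, which says that $P\in{\cal P}$. Since $Z$ determines $\varphi$, the possible $\varphi$ form a space of dimension at most four. This space contains the tangent space of ${\cal M}$, and so equals it. Moving $\Psi^0$ along the tangent vector $\varphi$ would then reduce the misfit to $o(\mu(0))$, contrary to its definition. This proves Eq.~(\ref{claim}).

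(iii) {\em If there is a crossing between $\psi_0$ and $\psi_1$, then}
\begin{equation}\label{pair}
E\ge c\quad\text{or}\quad ED\ge c,\qquad E=E(\psi_0)+E(\psi_1),\quad D=\|\psi_1-\psi_0\|^2.
\end{equation}
Suppose that $E$ and $ED$ are both small, and let $\mu_*$ now be summed over the two layers. Let $\hat F$ be $\chi$ times the transform of $|\psi_1|^2-|\psi_0|^2$. Then $\int|\hat F|^2\le CD$ and $\int(|k|^2-x_1)^2|\hat F|^2\le CE$. The Cauchy-Schwarz inequality with weight $E/D+(|k|^2-x_1)^2$ gives $\sup|F|^2\le C\sqrt{ED}$.

By Eqs.~(\ref{chain}) and (\ref{rig}), the fits $\Psi_0^r$ and $\Psi_1^r$ therefore have nearly the same first density harmonics near $r$. These harmonics fix the position and orientation of a lattice, so for every $r$
\[
\Psi_1^r=e^{i{\sf P}_r}\Psi_0^r,\qquad P_r(w)=\vartheta(r)+{\rm Re}[\bar a_r(w-r)]+b_r|w-r|^2,
\]
with $a_r$ and $b_r$ small. The phase $\vartheta$ is defined modulo $2\pi$ and need not be small. The polynomial $P_r$ depends smoothly on the pair of fits, so
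\[
\vartheta(r')=P_r(r')+O(\mu_*(r))\pmod{2\pi}\qquad\text{for }|r-r'|\le1.
\]

For any $P\in{\cal P}$ the alternating sum over the corners of a square is zero. The alternating sum of $\vartheta$ over a square of side between $\frac14$ and $\frac12$ is consequently $O(\mu_*)$. Take $R\ge1$ and $R/2\le|v|\le R$, and tile the square with corners $0,v,v+iv,iv$ by $O(R^2)$ such squares. The interior terms cancel. Since $\mu_*$ varies by a bounded factor over each tile, Eq.~(\ref{rig}) and the Cauchy-Schwarz inequality give
\[
\vartheta(0)=\vartheta(v)+\vartheta(iv)-\vartheta(v+iv)+O(R\sqrt E)\pmod{2\pi}.
\]
Next, $|e^{i\vartheta(r)}-1|\le C[\mu_*(r)+\sup_{|w-r|\le1}|\psi_1-\psi_0|]$, and the square of the right-hand side has integral at most $C(E+D)$. Averaging over $v$ gives
\begin{equation}\label{phase}
|e^{i\vartheta(0)}-1|^2\le C\left[\frac{E+D}{R^2}+R^2E\right].
\end{equation}

Place the crossing at the origin. On the unit disc the interpolated field is uniformly close to $(1-t+te^{i\vartheta(0)})\Psi_0^0$. If $|e^{i\vartheta(0)}-1|\le1$, the prefactor has modulus at least $\sqrt3/2$, and the zeros near the origin are simple. The left-hand side of Eq.~(\ref{phase}) must therefore exceed $1$. Choosing $R^2=1/(2CE)$ gives $4C^2E(E+D)\ge1$, a contradiction which proves Eq.~(\ref{pair}). Taking $\psi_1=\psi_0$ shows in particular that a layer containing a collision has energy at least $c/2$.

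(iv) {\em Sum over the layers.} Every term of Eq.~(\ref{LD}) is non-negative. For $\eta\ge1$, Eq.~(\ref{pair}) gives
\[
\eta{\cal E}\ge\eta E+D/\eta\ge\min(c,2\sqrt c).
\]
For $\eta<1$, write $E_n=E(\psi_n)$ and $D_n=\|\psi_{n+1}-\psi_n\|^2$. We may assume that every $D_n<1$, since otherwise $\eta{\cal E}\ge1$. By Eq.~(\ref{pair}), with $c<1$, there is then a first layer $N$ with $E_N\ge c/2$. For $n<N$ the field $\psi_n$ is bounded by (i), so the second derivative of $E$ is bounded within unit distance of it. As $E\ge0$, the first derivative at $\psi_n$ is at most $C\sqrt{E_n}$. Thus
\[
E_{n+1}-E_n\le C(\sqrt{E_nD_n}+D_n)\le2C\eta\,(E_n+D_n/\eta^2),
\]
and summing over $n<N$ bounds $\eta{\cal E}$ below by a constant.

Collecting the results, we have for every $\eta>0$
\begin{equation}\label{main}
c\le u_\times\le4.8,\qquad c\max(1,\eta)\le u_{\rm coll}\le C\max(1,\eta).
\end{equation}

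These energies, like those of Refs.~\cite{DM,WM}, are minima over static configurations. The barrier along a path from the lattice obeys the same lower bounds, and we can check that it has the same order. For collisions this was shown after Eq.~(\ref{coll}). For the twist of Eq.~(\ref{twist}), multiply the phases by $\tau$. Then $[{\cal E}(\tau)]_{\rm av}\le H\tau^2$ for all real $\tau$, where $\eta H$ is the right-hand side of Eq.~(\ref{twist}) with ${\cal J}(h)$ replaced by $\frac32\pi^2h^2$.

The function ${\cal G}={\cal E}/\tau^2$ is entire of exponential type at most $\pi$, and is bounded and non-negative on the real axis. Bernstein's interpolation formula \cite{Boas} expresses ${\cal G}'$ as a sum of translates of ${\cal G}$ with total absolute weight $\pi$, so $[|{\cal G}'|]_{\rm av}\le\pi H$. Since $\max_{0\le\tau\le1}{\cal E}\le\frac12({\cal E}(1)+\int_0^1|{\cal E}'|\,d\tau)$, there is an $r_0$ for which the whole path stays below $(1+\pi/6)H$. With $\lambda=1-2.5/\eta$, the product $\eta H$ remains bounded as $\eta\to\infty$.

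We can now return to the materials considered in Ref.~\cite{WM}. For YBCO, with $\eta\simeq2$, Eq.~(\ref{coll}) gives $u_{\rm coll}\le2.09$, close to the continuum bound. For Bi-2212, with $\eta\simeq25$, the earlier estimate is $0.787\eta=19.7$. We find instead
\[
u_{\rm coll}\le9.84,\qquad u_\times\le3.91,
\]
and the crossing can be reached over a barrier of at most $7.5$ in the same units.

The resistance data of Ref.~\cite{Hellerqvist} were fitted in Ref.~\cite{WM} by a coherence length proportional to $\exp(U/k_BT)$, with $U\propto d\,\alpha_H^2/B$. If $U$ is the least energy at which lines can be cut, Eq.~(\ref{main}) shows that it scales instead as $|\alpha_H|^{3/2}/B$, up to bounded factors. We have not refitted the data. A crossing between layers changes the connections of the lines but does not permute the pancakes within a layer, and we do not claim that the reconnected state is metastable. Which process limits transport in the vortex liquid is not settled by a mean-field calculation.

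In conclusion, the enhancement of the plastic energy by layering is real for collisions of pancakes, though at most half as large as was thought, and it is absent for the crossing of flux lines. The dependence of both energies on $\eta$ is now fixed up to constant factors. Their exact values remain open, and the constant in our lower bounds, which comes from a compactness argument, is not explicit.

\end{document}
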